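\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=30mm]{geometry}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{fact}[theo]{Fact}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exam}[theo]{Example}

\newcommand{\jj}{\mathfrak j}
\newcommand{\af}{\mathfrak a}
\newcommand{\sus}{\subseteq}
\newcommand{\pd}{\partial}
\newcommand{\tX}{\widetilde X}
\newcommand{\tH}{\widetilde H}
\newcommand{\ZZ}{\mathbb Z}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\depth}{depth}

\begin{document}

\title{Balls and spheres from polarizations of arbitrary monomial ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{polarization, monomial ideal, triangulation, ball, sphere, degree complex}
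\subjclass[2020]{Primary: 13F55; Secondary: 05E45, 57Q15}

\begin{abstract}
We prove that if the standard polarization of a monomial ideal defines a triangulated ball or sphere, then so does every polarization, except possibly those that add exactly one variable. The exception is absent for ideals of dimension at most four and does occur in dimension five. For Artin ideals one recovers the ball theorem of G.~Fl{\o}ystad, I.~Gabrielsen and A.~Mafi \cite{FGM}.

We characterize, by their associated radical ideals, the monomial ideals for which all polarizations with at least three new variables define balls or spheres. The number three is optimal.

In dimension at most four, all polarizations define PL balls or spheres if and only if the ideal is Cohen--Macaulay and its radical defines a ball or a sphere. This bound is optimal too.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

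\section{Introduction}

Fl{\o}ystad, Gabrielsen and Mafi \cite[Thm.~4.2]{FGM} proved that the Stanley--Reisner (SR) complex of every polarization of an Artin monomial ideal is a ball or a sphere. For the standard polarization this had been shown by S.~Murai \cite{Mur}. The present article removes the Artin hypothesis:

\medskip
\begin{center}
\fbox{\parbox{12cm}{If the {\it standard} polarization of a monomial ideal defines a ball or a sphere, then so does {\it every} polarization, except possibly those that add exactly one variable to an ideal of dimension at least five.}}
\end{center}
\medskip

The exception is real, and we construct it from a slice knot. We also characterize the ideals in question without reference to polarizations, and find the exact range of dimensions in which the statement holds piecewise linearly (PL). Without the prefix PL, a ball or sphere is a simplicial complex whose realization is homeomorphic to one.

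\medskip
\noindent{\bf Separation and polarization.}
Let $k$ be a field and $\jj$ a proper monomial ideal in $S=k[x_1,\ldots,x_n]$. By the {\it dimension} of $\jj$ we mean $d=\dim S/\jj$. Let $A$ be a disjoint union of non-empty finite sets $A_1,\ldots,A_n$, and let $k[A]\to S$ send the variables in $A_i$ to $x_i$. The kernel is generated by $N=|A|-n$ linearly independent variable differences.

\begin{defi}
A monomial ideal $J\sus k[A]$ is a {\it separation} of $\jj$ {\it with $N$ new variables} if its image is $\jj$ and these differences form a regular sequence on $k[A]/J$. The separation is {\it simple} if $N=1$. It is a {\it polarization} if $J$ is squarefree.
\end{defi}

As in \cite{FGM}, a polarization may have variables that occur in no generator. Extending $J$ by such a variable replaces its complex by a cone. Every separation is a succession of $N$ simple ones.

The {\it standard polarization} replaces $x_i^r$ by $x_{i1}\cdots x_{ir}$ in each minimal generator. Here $|A_i|$ is the largest exponent of $x_i$ in a minimal generator, or $1$ if $x_i$ does not occur. In any other polarization the sets $A_i$ are at least this large.

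\begin{exam}
Let $I\sus k[x_1,\ldots,x_5]$ be the SR-ideal of the path with consecutive vertices $x_1,\ldots,x_5$. The two-dimensional ideal $\jj=I+(y^2,yx_1,yx_5)$ has the polarizations
\[ J_1=I+(y_1y_2,\,y_1x_1,\,y_1x_5),\qquad J_2=I+(y_1y_2,\,y_1x_1,\,y_2x_5).\]
Writing $[i,j]$ for the subpath from $x_i$ to $x_j$, their complexes are
\[ y_1*[2,4]\,\cup\, y_2*[1,5],\qquad y_1*[2,5]\,\cup\, y_2*[1,4].\]
Both are discs with seven vertices. A disc coming from an Artin ideal has at most six.
\end{exam}

\noindent{\bf Geometric setting.}
For a monomial $u\notin\jj$, the {\it degree complex} $D(\jj,u)$ is the SR-complex of $\sqrt{\jj:u}$. We call $K=D(\jj,1)$ the {\it support} of $\jj$. After a subdivision, the complex of a polarization is a full-dimensional subcomplex of the join
\[ \pd\Delta(A_1)*\cdots*\pd\Delta(A_n)*K ,\]
where $\Delta(A_i)$ is the simplex on $A_i$. For an Artin ideal all degree complexes equal the $(-1)$-sphere $\{\emptyset\}$, and this join is the sphere studied in \cite{FGM}.

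The main theorem reads as follows.

\medskip
\noindent{\bf Theorem \ref{thm:main}.}
{\it Let $\jj$ be a monomial ideal of dimension $d$ whose standard polarization defines a ball or a sphere. Then a polarization of $\jj$ with $N$ new variables defines a ball or a sphere whenever $N\ne1$ or $d\le4$.}
\medskip

Call a complex {\it stable} if it is a homology sphere, or a homology ball in which the link of each boundary face, the empty face included, has simply connected interior. All balls and spheres are stable. The main theorem is derived from the following classification.

\medskip
\noindent{\bf Theorem \ref{thm:class}.}
{\it For a monomial ideal $\jj$ of dimension $d$ the following are equivalent.
\begin{itemize}
\item[a.] Every polarization with at least three new variables defines a ball or a sphere.
\item[b.] The standard polarization, possibly extended by further variables, defines a ball or a sphere.
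\item[c.] For every monomial $u\notin\jj$, the complex $D(\jj,u)$ is stable of dimension $d-1$.
\end{itemize}
If these hold and the support is simply connected, two new variables suffice in~a.}
\medskip

For many supports, the only condition left is that $\jj$ be Cohen--Macaulay (CM).

\medskip
\noindent{\bf Theorem \ref{thm:PL}.}
{\it Let $\jj$ be a monomial ideal with support $K$.
\begin{itemize}
\item[a.] Suppose $\jj$ is CM and $K$ is a join in which each factor is the boundary of a simplex, or a ball or sphere of dimension at most three. Then every polarization of $\jj$ defines a PL ball or sphere.
\item[b.] Suppose $\jj$ has dimension at most four. Then all polarizations define PL balls or spheres, iff the standard one does, iff $\jj$ is CM and $K$ is a ball or a sphere.
\end{itemize}}
\medskip

These results continue a development that starts with Bier spheres \cite{BPSZ}. Murai \cite{Mur} treated standard polarizations of Artin ideals, and D'Al\`i, Fl{\o}ystad and Nematbakhsh \cite{DFN} treated letterplace ideals. Related balls appear in \cite{SY} and \cite{CFHNV}. Almousa, Fl{\o}ystad and Lohne \cite{AFL} conjectured the statement for all polarizations of Artin ideals, and \cite{FGM} proved it by showing that the complexes are constructible. Chepoi and Maat \cite{CM} recently gave a related decomposition of ample subsets of Cartesian products, by merging two elements of a factor at a time.

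Constructibility cannot be expected for general ideals, since any triangulated ball is defined by its own SR-ideal. We keep from \cite{FGM} the idea of controlling the intersections of the pieces that belong to the variables of one class $A_i$. What we carry through the induction is the fundamental group of the interior of these pieces. We then apply the recognition theorems of Cannon, Edwards, \v{C}ernavskii and Daverman. That subcomplexes of non-PL spheres can have complementary domains which are not simply connected goes back to Glaser \cite{Gl}. The results of \cite{FGM} are used only in Section \ref{sec:join}.

\medskip
The article has three parts.

\medskip
\noindent{\bf Part I, Sections \ref{sec:pre}--\ref{sec:PL}: Background and PL balls.}
Section \ref{sec:pre} collects the algebra and topology we need. Section \ref{sec:PL} places polarizations on joins and proves Theorem \ref{thm:PL}.

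\medskip
\noindent{\bf Part II, Sections \ref{sec:cones}--\ref{sec:main}: Arbitrary dimension.}
Section \ref{sec:cones} studies unions of two cones, which is the geometry of a simple separation. Section \ref{sec:main} proves Theorems \ref{thm:class} and \ref{thm:main}.

\medskip
\noindent{\bf Part III, Sections \ref{sec:sharp}--\ref{sec:further}: Sharpness and further problems.}
Section \ref{sec:sharp} shows that the numerical bounds are optimal. Section \ref{sec:join} treats the reverse process of joining variables, and Section \ref{sec:further} lists two open problems.

\section{Preliminaries}\label{sec:pre}

We fix conventions, state the published results we rely on, and derive a criterion for a homology ball to be a ball. General references are \cite{BH} and \cite{RS}.

\subsection{Simplicial complexes and degree complexes}
The {\it void} complex has no faces and differs from $\{\emptyset\}$. The link of a non-face is void, and so is any join with the void complex. We write $I_X$ for the SR-ideal of $X$, $k[X]$ for its SR-ring, and $m(F)$ for the product of the variables in $F$.

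By Reisner's criterion, a non-void complex $X$ of dimension $\le e$ is CM of dimension $e$ over $k$ iff
\begin{equation}\label{eq:reisner}
\tH_i(\lk_X\tau;k)=0\quad\text{for all }\tau\in X\text{ and }i<e-|\tau|.
\end{equation}
We say $X$ is CM over $\ZZ$ if this holds with integer coefficients, or equivalently over every field. These properties depend only on the space $|X|$. CM complexes are strongly connected: any two facets are joined by a chain of facets in which neighbors share a codimension one face.

A set $F$ of variables is a face of $D(\jj,u)$ iff $u\cdot m(F)^t\notin\jj$ for all $t$. For $u\in\jj$ this gives the void complex. Each $D(\jj,u)$ is a subcomplex of the support $K$, and $\dim K=d-1$.

\begin{fact}[Hochster {\cite[Thm.~7.1]{Ho}}; see also \cite{MT}]\label{fact:ho}
The depth of $S/\jj$ is the minimum of $\depth S/\sqrt{\jj:u}$ over all monomials $u\notin\jj$. Thus $\jj$ is CM of dimension $d$ iff all non-void $D(\jj,u)$ are CM of dimension $d-1$.
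\end{fact}

\subsection{Homology balls and spheres}
Call $X$ {\it round} if it is CM over $\ZZ$ and each codimension one face lies on at most two facets. Its {\it boundary} $\pd X$ is generated by the codimension one faces lying on exactly one facet. The faces outside $\pd X$ are {\it interior}, and we put $X^\circ=|X|\setminus|\pd X|$. A round complex is a {\it homology sphere} if $\pd X$ is void, and a {\it homology ball} otherwise. Links in a round complex are round, and $\pd\lk_X\tau=\lk_{\pd X}\tau$. The next lemma is standard.

\begin{lemm}\label{lem:round}
Let $X$ be round of dimension $e$.
\begin{itemize}
\item[a.] The link of a boundary face is acyclic. The link of an interior face has the homology of a sphere of its dimension.
\item[b.] Let $U\sus X$ be CM over $\ZZ$ of dimension $e$. Then $U$ is round, and $\lk_U\tau=\lk_X\tau$ for each interior face $\tau$ of $U$. In particular $U^\circ$ is open in $X^\circ$, and $U=X$ if $U$ is a homology sphere.
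\item[c.] If $X$ is a homology ball, then $X^\circ$ is acyclic, $\pi_1(X^\circ)\to\pi_1(X)$ is onto, and $\pd X$ is a homology sphere of dimension $e-1$.
\end{itemize}
\end{lemm}

\begin{proof}
a. Passing to links, it suffices to consider the empty face. By strong connectivity, an $e$-cycle over a field is determined by its coefficient on any one facet. It is therefore zero if $\pd X$ is non-void. If $\pd X$ is void, the sum of all facets is a cycle modulo $2$. The claim follows since the reduced integral homology is free and concentrated in degree $e$.

b. The complex $\lk_U\tau$ has void boundary. So it contains every facet of $\lk_X\tau$ adjacent to one of its own facets, and hence all of them.

c. The space $X^\circ$ deformation retracts to the order complex of the poset of interior faces. Add the non-empty boundary faces $\tau$ to this poset in order of decreasing dimension. Each step attaches a cone along a copy of the acyclic space $|\lk_X\tau|$, and the end result is $|X|$. This gives the first two claims.

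The acyclic homology manifold $X^\circ$ is orientable, so Lefschetz duality \cite[\S70]{Mu} gives
\[\tH^{i-1}(\pd X)\cong H^i(X,\pd X)\cong H_{e-i}(X^\circ).\]
Thus $\pd X$ has the homology of $S^{e-1}$. Applying this to the links of all boundary faces proves the last claim.
\end{proof}

\begin{defi}
A round complex $X$ is {\it stable} if $(\lk_X\tau)^\circ$ is simply connected for every $\tau\in\pd X$, including $\tau=\emptyset$.
\end{defi}

Links in a stable complex are stable. A stable homology ball is simply connected by Lemma \ref{lem:round}c.

\begin{lemm}\label{lem:inv}
Stability depends only on the homeomorphism type of $|X|$. Balls and spheres are stable.
\end{lemm}

\begin{proof}
The local homology at a point $s$ of the open simplex $\tau$ is a shift of the reduced homology of $\lk_X\tau$. So roundness and the subset $|\pd X|$ are topological. If $\tau\in\pd X$, then $s$ has a basis of conical neighborhoods $O$ with $O\cap X^\circ\cong\mathbb R^{|\tau|}\times(\lk_X\tau)^\circ$. The inclusions between these sets are homotopy equivalences. Hence $(\lk_X\tau)^\circ$ is simply connected iff every neighborhood $O$ of $s$ contains a neighborhood $O'$ such that loops in $O'\cap X^\circ$ contract in $O\cap X^\circ$. This condition is topological and holds in a ball, as does the condition that $X^\circ$ be simply connected.
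\end{proof}

\subsection{Recognizing balls}
We use the following results of geometric topology.

\begin{fact}\label{fact:top}\
\begin{itemize}
\item[a.] In a triangulated topological manifold of dimension $\ge3$, the link of each interior vertex is simply connected. Conversely, a homology sphere of dimension $\ge5$ with simply connected vertex links is a topological manifold (Cannon \cite{Ca}, Edwards \cite{Ed}).
\item[b.] A simply connected closed topological manifold with the homology of $S^e$ is homeomorphic to $S^e$, for $e\ge5$ (Newman \cite{Ne}) and for $e=3$ (Perelman, see \cite{MoT}).
\item[c.] Let $M\sus S^e$ be an embedded $(e-1)$-sphere, $e\ge5$. Suppose each neighborhood $O$ of each point of $M$ contains a neighborhood $O'$ such that loops in $O'\setminus M$ contract in $O\setminus M$. Then $M$ is locally flat (\v{C}ernavskii \cite{Ce}, Daverman \cite{Da}), and so the closures of both components of $S^e\setminus M$ are balls (Brown \cite{Br}).
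\end{itemize}
\end{fact}

\begin{prop}\label{pro:rec}
Let $X$ be stable of dimension $e\ge6$. Suppose that $X$, $\pd X$ and all vertex links in $X$ and in $\pd X$ are simply connected or void. Then $X$ is a ball or a sphere.
\end{prop}

\begin{proof}
If $\pd X$ is void, use Fact \ref{fact:top}a,b. Otherwise these facts show that $\pd X$ is a sphere. Let $\widehat X=X\cup w*\pd X$ with a new vertex $w$. The link in $\widehat X$ of $\tau\in\pd X$ is $\lk_X\tau\cup w*\pd\lk_X\tau$. All other links are links in $\pd X$ or links of interior faces of $X$. By Lemma \ref{lem:round}, $\widehat X$ is a homology sphere. By van Kampen's theorem, $\widehat X$ and its vertex links are simply connected. So $\widehat X$ is a sphere.

Take a point in an open simplex $\tau\in\pd X$ and a conical neighborhood $O$ of it in $|\widehat X|$. Then $O\setminus|\pd X|$ has two components. The one on the side of $w$ is contractible. The other is homotopy equivalent to $(\lk_X\tau)^\circ$, and so is simply connected. By Fact \ref{fact:top}c, $X$ is a ball.
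\end{proof}

\section{Polarizations on joins, and PL balls}\label{sec:PL}

We embed the complex of a polarization in a join. We then show that the property ``every full-dimensional CM subcomplex is a PL ball or sphere'' is preserved by joins.

\subsection{The embedding}
Let $\Sigma=\pd\Delta(A_1)*\cdots*\pd\Delta(A_n)$. This is a sphere of dimension $N-1$, whose faces are the subsets of $A$ containing no $A_i$. For $F\sus\{x_1,\ldots,x_n\}$ let $A_F$ be the union of the $A_i$ with $x_i\in F$.

\begin{prop}\label{pro:emb}
Let $X$ be the complex of a polarization $J\sus k[A]$ of $\jj$. The support of $\jj$ is $K=\{F\mid A_F\in X\}$, and
\[\tX=\{\sigma\cup F\mid \sigma\in\Sigma,\ \sigma\cup A_F\in X\}\]
is a subdivision of $X$ and a full-dimensional subcomplex of $\Sigma*K$.

Suppose $J$ is the standard polarization, possibly extended, and $0\le b_i<|A_i|$ for all $i$. Then the facet $\sigma=A\setminus\{x_{1,b_1+1},\ldots,x_{n,b_n+1}\}$ of $\Sigma$ satisfies
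\[\lk_{\tX}\sigma=D(\jj,x_1^{b_1}\cdots x_n^{b_n}).\]
\end{prop}

\begin{proof}
Some monomial of $J$ involves only variables of $A_F$ iff some monomial of $\jj$ involves only variables of $F$. This describes $K$. Subdivide each $\Delta(A_i)$ as $x_i*\pd\Delta(A_i)$ and take the join. In this subdivision of $\Delta(A)$, the open simplex $\sigma\cup F$ lies in the open simplex $\sigma\cup A_F$. So $\tX$ subdivides $X$. It lies in $\Sigma*K$, and both have dimension $d-1+N$.

For the last claim, $\sigma\cup A_F\in X$ iff no generator $x_1^{c_1}\cdots x_n^{c_n}$ of $\jj$ has $c_i\le b_i$ for all $x_i\notin F$. This is the condition for $F$ to lie in the degree complex.
\end{proof}

\subsection{Tame complexes}

\begin{defi}
A PL ball or sphere is {\it tame} if each subcomplex of the same dimension which is CM over some field is a PL ball or sphere.
\end{defi}

Vertex links in a tame complex are tame: for a subcomplex $Y$ of the link of $v$, consider $v*Y$.

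\begin{lemm}\label{lem:tame}
Boundaries of simplices are tame, and so are all balls and spheres of dimension $e\le3$.
\end{lemm}

\begin{proof}
A union of facets of $\pd\Delta(B)$ has the form $\Delta(B\setminus R)*\pd\Delta(R)$, which gives the first claim.

A ball or sphere of dimension $e\le3$ is PL, and embeds piecewise linearly in $S^e$. Let $Y$ be a CM subcomplex of dimension $e$. The cases $e\le1$ and $Y=S^e$ are clear. Otherwise, by induction on $e$, $Y$ is a manifold with boundary, and it is acyclic over the given field. By Alexander duality $S^e\setminus Y$ is connected. Each component of $\pd Y$ separates $S^e$, so $\pd Y$ is connected. For $e=3$ also $\chi(\pd Y)=2\chi(Y)=2$. So $\pd Y$ is a sphere, and $Y$ is a ball by the PL Schoenflies theorem in dimensions two and three.
\end{proof}

The next lemma is a case of Stanley's rank selection \cite{St}.

\begin{lemm}\label{lem:rank}
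If $Y\sus K*L$ is CM over $k$ of full dimension, then $Y\cap L$ is CM over $k$ of dimension $\dim L$.
\end{lemm}

\begin{proof}
We may assume $k$ is infinite. Linear systems of parameters $\theta$ of $k[K]$ and $\eta$ of $k[L]$ together form one of $k[Y]$. So $\eta$ is a regular sequence on $k[Y]$, and hence on its $k[L]$-module summand $k[Y\cap L]$.
\end{proof}

\begin{theo}\label{thm:tame}
The join of two tame complexes is tame.
\end{theo}

\begin{proof}
Let $K$ and $L$ be tame, neither equal to $\{\emptyset\}$, and let $Y\sus K*L$ be CM over a field $k$ of full dimension. By induction on $\dim(K*L)$, the vertex links of $Y$ are PL balls or spheres. So $Y$ is a PL manifold. A collapsible PL manifold is a PL ball \cite[Ch.~3]{RS}, so it suffices to show that $Y$ is collapsible or equals $K*L$.

For $\sigma\in Y\cap K$ put $Y_\sigma=(\lk_Y\sigma)\cap L$. Then $Y$ is the union of the $\Delta(\sigma)*Y_\sigma$. By Lemma \ref{lem:rank} and the tameness of $L$, each $Y_\sigma$ is a PL ball or sphere of dimension $\dim L$. If it is a sphere, it equals $L$. Therefore
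\[Z=\{\sigma\in Y\cap K\mid Y_\sigma\text{ is a sphere}\}\]
is a subcomplex of $K$, possibly void.

Remove the non-empty faces $\sigma\in(Y\cap K)\setminus Z$, with the faces containing them, in order of decreasing dimension. At each step the PL ball $\Delta(\sigma)*Y_\sigma$ meets what remains in $\pd\Delta(\sigma)*Y_\sigma$, a full-dimensional PL ball in its boundary. So each step is a PL collapse. If $Z$ is void, $Y$ collapses to the ball $Y_\emptyset$ and we are done.

Otherwise $L$ is a sphere and $Y$ collapses to $Z*L$. For $\sigma\in Z$, the same argument collapses $\lk_Y\sigma$ to $(\lk_Z\sigma)*L$. Hence
\[\tH_i(\lk_Z\sigma;k)\cong\tH_{i+1+\dim L}(\lk_Y\sigma;k)=0\quad\text{for } i<\dim K-|\sigma|.\]
By \eqref{eq:reisner}, $Z$ is CM of dimension $\dim K$, so it is a PL ball or sphere. If it is a ball, then so is $Z*L$, and $Y$ is collapsible. If it is a sphere, then $Z=K$ and $Y=K*L$.
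\end{proof}

\begin{theo}\label{thm:PL}
Let $\jj$ be a monomial ideal with support $K$.
\begin{itemize}
\item[a.] Suppose $\jj$ is CM and $K$ is tame, for instance a join of boundaries of simplices and of balls and spheres of dimension at most three. Then every polarization of $\jj$ defines a PL ball or sphere.
\item[b.] Suppose $\jj$ has dimension at most four. Then all polarizations define PL balls or spheres, iff the standard one does, iff $\jj$ is CM and $K$ is a ball or a sphere.
\end{itemize}
\end{theo}

\begin{proof}
a. A polarization is CM iff $\jj$ is. So $\tX$ is a full-dimensional CM subcomplex of $\Sigma*K$, which is tame by Lemma \ref{lem:tame} and Theorem \ref{thm:tame}.

b. If the standard polarization defines a PL ball or sphere $X$, then $\jj$ is CM. By Proposition \ref{pro:emb}, $K$ is a link in $\tX$, and so is a ball or a sphere. The rest follows from part a, as $\dim K\le3$.
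\end{proof}

\section{Double cones}\label{sec:cones}

A simple separation replaces each degree complex by a union of two cones. Here we see how stability behaves under this operation. In this section CM means CM over $\ZZ$.

Let $U$ and $V$ be subcomplexes, not both void, of a round complex of dimension $e$. With new vertices $y,z$ put
\[ W=U\cup V,\qquad Z=U\cap V,\qquad Y=y*U\,\cup\, z*V.\]
We call $Y$ the {\it double cone} of $(U,V)$. Note that $Z$ is void only if $U$ or $V$ is.

\begin{defi}
$(U,V)$ is a {\it CM pair} if each of $U,V,Z$ is void or CM of dimension $e$. It is a {\it stable pair} if moreover each of them is void or stable.
\end{defi}

\begin{lemm}\label{lem:pair}
$(U,V)$ is a CM pair iff $Y$ is CM of dimension $e+1$. In this case $W$ and $Y$ are round, and:
\begin{itemize}
\item[a.] The interior faces of $Y$ are the $\tau\cup y$ with $\tau$ interior in $U$, the $\tau\cup z$ with $\tau$ interior in $V$, and the interior faces of $Z$.
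\item[b.] A face is interior in $W$ iff it is interior in $U$ or in $V$. It is interior in $Z$ iff it is interior in both.
\end{itemize}
\end{lemm}

\begin{proof}
The links of $\tau\cup y$ and $\tau\cup z$ in $Y$ are $\lk_U\tau$ and $\lk_V\tau$. The link of $\tau\in W\setminus Z$ is a cone. The link of $\tau\in Z$ is a union of two cones meeting in $\lk_Z\tau$, so that $\tH_{i+1}(\lk_Y\tau)\cong\tH_i(\lk_Z\tau)$. With \eqref{eq:reisner} this gives the equivalence. Then $Y$ is round, as it lies in the suspension of a round complex, and part a follows from Lemma \ref{lem:round}a.

If $\tau\in U\setminus V$, then $\lk_W\tau=\lk_U\tau$, and symmetrically. For $\tau\in Z$ use the Mayer--Vietoris sequence of its links. It shows that $W$ is CM. It also shows that the ranks of the top homology groups of the four links satisfy $b_W+b_Z=b_U+b_V$. These ranks are $0$ or $1$, and $b_U,b_V$ lie between $b_Z$ and $b_W$. So $b_W=\max(b_U,b_V)$ and $b_Z=\min(b_U,b_V)$, which is part b.
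\end{proof}

\begin{lemm}\label{lem:down}
Let $(U,V)$ be a CM pair. If $W$ and $Z$ are stable, then so are $U$ and $V$.
\end{lemm}

\begin{proof}
Let $\tau\in\pd U$. If $\tau\notin V$, then $\lk_U\tau=\lk_W\tau$. If $\tau$ is interior in $V$, then $\lk_V\tau=\lk_W\tau$, and so $\lk_U\tau=\lk_Z\tau$. In both cases $\lk_U\tau$ is stable.

In the remaining case $\tau$ is a boundary face of all four complexes. Apply Lemma \ref{lem:pair}b to its links. The simply connected space $(\lk_W\tau)^\circ$ is the union of the connected open sets $(\lk_U\tau)^\circ$ and $(\lk_V\tau)^\circ$. Their intersection $(\lk_Z\tau)^\circ$ is simply connected. By van Kampen's theorem the free product of their fundamental groups is trivial, so both groups are trivial.
\end{proof}

\begin{lemm}\label{lem:up}
The double cone $Y$ of a stable pair is stable. If $e\ge1$, it is simply connected.
\end{lemm}

\begin{proof}
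Every link in $Y$ is a link in $U$ or $V$, or is again the double cone of a stable pair. So for stability it suffices to show that $Y^\circ$ is simply connected when $Y$ is a homology ball.

The space $(y*U)^\circ$ is an open cone if $U$ is a homology sphere, and is $U^\circ\times(0,1)$ if $U$ is a homology ball. So it is simply connected, and likewise for $(z*V)^\circ$. This settles the case where $U$ or $V$ is void. Otherwise $Z$ is a homology ball. By Lemma \ref{lem:pair}a, $Y^\circ$ is covered by the three simply connected open sets
\[(y*U)^\circ,\qquad Z^\circ\times(-1,1),\qquad (z*V)^\circ.\]
The outer two are disjoint, and each meets the middle one in a connected set homeomorphic to $Z^\circ\times(0,1)$. So $Y^\circ$ is simply connected.

The last claim needs proof only when $Y$ is a homology sphere. Then $Z$ is one too, so $U=V=Z$, and $Y$ is the suspension of a connected complex.
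\end{proof}

In particular, the cone over a stable complex is stable.

\begin{lemm}\label{lem:bd}
Let $(U,V)$ be a stable pair with $e\ge3$, and suppose $Y$ is a homology ball. Then $\pi_1(\pd Y)\cong\pi_1(W)$.
\end{lemm}

\begin{proof}
Put $H=y*\pd U\cup z*\pd V$ and $G=W\cup H$. If $\pd U$ is not void, it is connected and $U$ is simply connected. The same goes for $V$. So attaching the two cones does not change the fundamental group, and $\pi_1(G)\cong\pi_1(W)$.

By Lemma \ref{lem:pair}a, $\pd Y$ consists of $H$ and the faces of $W$ that are not interior in $Z$. Thus
\[G=\pd Y\cup Z,\qquad \pd Y\cap Z=\pd Z.\]
If $Z$ is void we are done. Otherwise $Z$ is a simply connected homology ball, and $\pd Z$ is a homology sphere of dimension $\ge2$. So $\pi_1(G)$ is the quotient of $\pi_1(\pd Y)$ by the normal closure of the image of the perfect group $\pi_1(\pd Z)$.

By Lemma \ref{lem:pair}b we have $\pd Z\sus\pd U\cup\pd V\sus H\sus\pd Y$. Now $H$ is a cone or is homotopy equivalent to the suspension of $\pd U\cap\pd V$. So its components have free fundamental groups. A homomorphism from a perfect group to a free group is trivial. Hence $\pi_1(\pd Z)$ has trivial image in $\pi_1(\pd Y)$, and $\pi_1(G)\cong\pi_1(\pd Y)$.
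\end{proof}

\section{Polarizations in arbitrary dimension}\label{sec:main}

Call a monomial ideal $\jj$ of dimension $d$ {\it degree-stable} if all its non-void degree complexes are stable of dimension $d-1$. By Fact \ref{fact:ho} such an ideal is CM over every field. We show that this class of ideals is closed under separation, and that three separations are enough to meet the hypotheses of Proposition \ref{pro:rec}.

\subsection{The main results}
Everything rests on the following theorem, which is proved in Subsection \ref{subsec:key}.

\begin{theo}\label{thm:key}
Let $\jj$ be degree-stable with support $K$, and let $\jj'$ be a simple separation of $\jj$, in which the variables $y,z$ map to $x$. Then $\jj'$ is degree-stable.

Moreover there is a stable pair $(U,V)$ with $U\cup V=K$, whose double cone is a subdivision of the support $K'$ of $\jj'$, and such that $\lk_{K'}y\cong U$.
\end{theo}

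We first draw the consequences. In the next two lemmas, $\jj$ is degree-stable with support $K$, and $X$ is the complex of a polarization $J$ with $N$ new variables. By Theorem \ref{thm:key}, $X$ is stable.

\begin{lemm}\label{lem:sc}
Let $\dim X\ge4$. Suppose that $N\ge2$, or that $N=1$ and $K$ is simply connected. Then $X$ is simply connected, and $\pd X$ is simply connected or void.
\end{lemm}

\begin{proof}
Choose a chain of simple separations $\jj=\jj_0,\ldots,\jj_N=J$, and let $W$ be the support of $\jj_{N-1}$. It has dimension $\ge3$. Up to subdivision, $X$ is the double cone of a stable pair with union $W$. If $N\ge2$, then $W$ is itself the double cone of a stable pair up to subdivision, and if $N=1$, then $W=K$. By Lemma \ref{lem:up}, both $X$ and $W$ are simply connected. Now use Lemma \ref{lem:bd}.
\end{proof}

\begin{lemm}\label{lem:link}
Let $N\ge1$ and let $a$ be a vertex of $X$. Then $\lk_Xa$ is the complex of a polarization of a degree-stable ideal $\jj''$, with $N$ or $N-1$ new variables. In the second case, the support of $\jj''$ is simply connected if $K$ is.
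\end{lemm}

\begin{proof}
Let $a\in A_i$. Keep $a$ as a variable $y$ of its own, and identify all other variables within their classes. Then $J$ is a polarization of its image $\jj'$. If $|A_i|=1$, then $\jj'=\jj$. Otherwise $\jj'$ is a simple separation of $\jj$. In both cases $\jj'$ is degree-stable.

Let $\jj''$ be obtained from $\jj'$ by setting $y=1$. Then $D(\jj'',u)=\lk_{D(\jj',u)}y$, so $\jj''$ is degree-stable. We have $k[X][a^{-1}]=k[\lk_Xa][a,a^{-1}]$. So the variable differences leading from $J$ to $\jj'$, which do not involve $a$, are a regular sequence on $k[\lk_Xa]$. They map the SR-ideal of $\lk_Xa$ to $\jj''$. Their number is $N$ if $|A_i|=1$ and $N-1$ otherwise.

In the second case the support of $\jj''$ is isomorphic to the complex $U\sus K$ of Theorem \ref{thm:key}. This is a stable homology ball, or else equals $K$ by Lemma \ref{lem:round}b.
\end{proof}

We also record what happens in low dimensions. A round complex of dimension $\le2$ is a ball or a sphere, by the classification of surfaces. A round complex of dimension $3$ is therefore a manifold whose boundary is void or a $2$-sphere. If it is simply connected, it is a ball or a sphere, by Fact \ref{fact:top}b and the Schoenflies theorem. So Theorem \ref{thm:PL} gives:

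\begin{lemm}\label{lem:low}
Let $\jj$ be degree-stable with support $K$. If $\dim K\le2$, or if $\dim K=3$ and $K$ is simply connected, then all polarizations of $\jj$ define balls or spheres. \qed
\end{lemm}

\begin{theo}\label{thm:class}
For a monomial ideal $\jj$ the following are equivalent.
\begin{itemize}
\item[a.] Every polarization with at least three new variables defines a ball or a sphere.
\item[b.] The standard polarization, possibly extended by further variables, defines a ball or a sphere.
\item[c.] $\jj$ is degree-stable.
\end{itemize}
If these hold and the support $K$ is simply connected, two new variables suffice in~a.
\end{theo}

\begin{proof}
Extending the standard polarization by three variables shows that a implies b.

Assume b and let $u=x_1^{b_1}\cdots x_n^{b_n}\notin\jj$. Extend further until $|A_i|>b_i$ for all $i$. The resulting complex $X$ is still a ball or a sphere, so $\tX$ is stable. By Proposition \ref{pro:emb}, $D(\jj,u)$ is the link in $\tX$ of a face with $N$ vertices. So it is stable of dimension $d-1$, and c holds.

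Assume c. Let $X$ be the complex of a polarization, where either $N\ge3$, or $N=2$ and $K$ is simply connected. Outside the cases covered by Lemma \ref{lem:low} we have $\dim X=\dim K+N\ge6$. The complex $X$ is stable. Lemma \ref{lem:sc} applies to $X$, and by Lemma \ref{lem:link} also to each vertex link of $X$. Proposition \ref{pro:rec} now shows that $X$ is a ball or a sphere.
\end{proof}

\begin{theo}[Main Theorem]\label{thm:main}
Let $\jj$ be a monomial ideal of dimension $d$ whose standard polarization defines a ball or a sphere. Then a polarization of $\jj$ with $N$ new variables defines a ball or a sphere whenever $N\ne1$ or $d\le4$.
\end{theo}

\begin{proof}
Let $X$ be the complex of the given polarization. Let $X_0$ be that of the standard one, with $N_0\le N$ new variables. By Theorem \ref{thm:class}, $\jj$ is degree-stable and we may assume $N\le2$.

Suppose first that the support $K$ is simply connected or has dimension $\le2$. If $d\le4$, use Lemma \ref{lem:low}. If $d\ge5$, then Theorem \ref{thm:class} covers $N=2$, while $N=0$ gives $X=X_0$.

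It remains to treat the case where $\dim K\ge3$ and $K$ is not simply connected. Being stable, $K$ is then a homology sphere. By Proposition \ref{pro:emb}, $K$ is the link in $\tX_0$ of a facet of $\Sigma$, which has $N_0$ vertices. Since $\tX_0$ is a ball or a sphere, this excludes $N_0=0$, and by Fact \ref{fact:top}a it excludes $N_0=1$. So $N_0=N=2$. Both polarizations then have sets $A_i$ of the same sizes, and $\Sigma$ is a cycle.

We claim that $\tX_0=\Sigma*K$. If not, there are adjacent edges $vy$ and $vz$ of $\Sigma$ whose links in $\tX_0$ are $K$ and a possibly void complex $V\ne K$. The link of $v$ is $y*K\cup z*V$. Here $(K,V)$ is a stable pair, and its double cone is a homology ball since $V$ is not a homology sphere. By Lemma \ref{lem:bd}, the link of $v$ in the sphere $\pd\tX_0$ has fundamental group $\pi_1(K)\ne1$. This contradicts Fact \ref{fact:top}a and proves the claim.

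So $X_0$ is a sphere. The rings $k[X]$ and $k[X_0]$ have the same Hilbert series, so $X$ and $X_0$ have the same Euler characteristic. Hence the round complex $\tX\sus\Sigma*K$ is a homology sphere. By Lemma \ref{lem:round}b it equals $\Sigma*K=\tX_0$, and $X$ is a sphere.
\end{proof}

\begin{rema}
A ball or sphere $X$ as above is a sphere iff $S/\jj$ is Gorenstein and every variable of $A$ occurs in a minimal generator of $J$. Indeed $k[X]$ is Gorenstein iff $S/\jj$ is, and the Gorenstein complexes which are not cones are the homology spheres over $k$ \cite[Ch.~5]{BH}.
\end{rema}

\subsection{Simple separations and degree complexes}\label{subsec:key}

\begin{proof}[Proof of Theorem \ref{thm:key}]
Write $\jj\sus k[x,R]$ and $\jj'\sus k[y,z,R]$, where $R$ is the set of remaining variables.

\medskip
\noindent{\bf Step 1: The degree complexes.}
For a monomial $w\in k[R]$ let $\af(w)=\{h\in k[y,z]\mid hw\in\jj'\}$. As a $k[y,z]$-module, $k[y,z,R]/\jj'$ is the direct sum of the $k[y,z]/\af(w)$. A non-principal monomial ideal of $k[y,z]$ has $(y,z)$ as an associated prime. So $y-z$ is a non-zero divisor iff every $\af(w)$ is zero or principal, and this does not depend on the field. Also $x^rw\in\jj$ iff $\af(w)$ contains a monomial of degree $r$.

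Fix a monomial $u\in k[R]$. For $F\sus R$, the ideals $\af(u\cdot m(F)^t)$ increase with $t$. Write their eventual value as $(y^{f(F)}z^{g(F)})$, with $f(F)=g(F)=\infty$ if it is zero. The functions $f$ and $g$ weakly decrease as $F$ grows. For integers $p,q\ge0$ with $p+q\ge1$ define the complexes
\[L=\{F\mid f(F)=\infty\},\qquad E_{p,q}=x*L\ \cup\ \{F\mid f(F)\ge p,\ g(F)\ge q\}.\]
Then
\begin{equation}\label{eq:cap}
E_{p,q}\cap E_{p',q'}=E_{\max(p,p'),\max(q,q')}.
\end{equation}
For $r\ge1$, the complex $D(\jj,x^{r-1}u)$ contains $F$ iff $f(F)+g(F)\ge r$, and contains $F\cup x$ iff $F\in L$. So
\begin{equation}\label{eq:down}
D(\jj,x^{r-1}u)=\bigcup_{p+q=r}E_{p,q}.
\end{equation}
In particular all $E_{p,q}$ lie in the round complex $K$. Similarly, for $p,q\ge1$,
\[D(\jj',y^{p-1}z^{q-1}u)=\Delta(\{y,z\})*L\ \cup\ y*\{F\mid g(F)\ge q\}\ \cup\ z*\{F\mid f(F)\ge p\}.\]
Subdividing the edge $yz$, if present, by a new vertex $x$ turns this complex into
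\begin{equation}\label{eq:up}
y*E_{0,q}\ \cup\ z*E_{p,0}.
\end{equation}

\noindent{\bf Step 2: Each non-void $E_{p,q}$ is CM over $\ZZ$ of dimension $d-1$.}
Over every field $\jj$ is CM of dimension $d$, and so $\jj'$ is CM of dimension $d+1$. By Fact \ref{fact:ho}, each non-void complex \eqref{eq:up} is CM over $\ZZ$ of dimension $d$. Lemma \ref{lem:pair} gives the claim for $E_{0,q}$, for $E_{p,0}$ and for their intersection $E_{p,q}$.

\medskip
\noindent{\bf Step 3: Each non-void $E_{p,q}$ is stable.}
We use descending induction on $r=p+q$. If $r$ exceeds twice every finite value of $f$ and $g$, then $E_{p,q}=x*L=D(\jj,x^{r-1}u)$. This is void or stable by hypothesis.

Assume the claim for $r+1$. The complex $E_{p,r-p}$ is non-void iff $p\le f(\emptyset)$ and $r-p\le g(\emptyset)$. Such $p$, if there are any, form an interval $p_0\le p\le p_1$. Put
\[W_p=E_{p_0,r-p_0}\cup\cdots\cup E_{p,r-p}.\]
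For $p_0<p\le p_1$, equation \eqref{eq:cap} gives
\[W_{p-1}\cap E_{p,r-p}=E_{p,r-p+1}.\]
This complex is non-void, and is stable by induction. By Step 2 and Lemma \ref{lem:pair}, applied for increasing $p$, each $(W_{p-1},E_{p,r-p})$ is a CM pair with union $W_p$. The last union $W_{p_1}$ is a degree complex of $\jj$ by \eqref{eq:down}, and so is stable. Now Lemma \ref{lem:down}, applied for decreasing $p$, shows that all $W_p$ and $E_{p,r-p}$ are stable.

\medskip
\noindent{\bf Step 4: Conclusion.}
As $u$ varies, every non-void degree complex of $\jj'$ has a subdivision of the form \eqref{eq:up}. By Steps 2 and 3 this is the double cone of a stable pair. So $\jj'$ is degree-stable by Lemmas \ref{lem:up} and \ref{lem:inv}.

For the last statement take $u=1$, $U=E_{0,1}$ and $V=E_{1,0}$. Then $U\cup V=K$ by \eqref{eq:down}, and \eqref{eq:up} with $p=q=1$ subdivides $K'$. The link of $y$ in $K'$ is $z*L\cup\{F\mid g(F)\ge1\}$, which is isomorphic to $U$.
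\end{proof}

\section{Sharpness of the bounds}\label{sec:sharp}

We show that the exception in Theorem \ref{thm:main} occurs, and that the numbers three in Theorem \ref{thm:class} and four in Theorem \ref{thm:PL} cannot be improved.

\subsection{One new variable in dimension five}

\begin{theo}\label{thm:ex}
There is a PL $4$-ball $K$ such that $I_K$ has a polarization with one new variable which defines neither a ball nor a sphere.
\end{theo}

The ideal $I_K$ has dimension five and is its own standard polarization.

\begin{proof}
Let $\kappa\sus S^3$ be a non-trivial slice knot, for instance the square knot. Take a locally flat PL concordance in $S^3\times[0,1]$ from $\kappa$ to the unknot. The frontier of its regular neighborhood is a copy of $T^2\times[0,1]$. It ends at level $1$ in a torus bounding a solid torus on each side. Continue in $S^3\times[1,2]$ with an upside-down copy of this configuration, glued by a PL homeomorphism of $S^3$ that exchanges the two solid tori. We get a properly embedded copy of $T^2\times[0,2]$ in $S^3\times[0,2]$.

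Removing an open bicollar of it leaves two disjoint compact PL manifolds $P$ and $Q$. Let $P$ be the one containing $\kappa$. It meets level $0$ in a solid torus around $\kappa$, and meets level $2$ in a copy of the exterior of $\kappa$.

Attach a $4$-ball $B$ along $S^3\times\{0\}$ and put $K=B\cup P\cup Q$. The $4$-ball $B\cup(S^3\times[0,2])$ is obtained from the manifold $K$ by attaching the product of $T^2$ with a square, along the product of $T^2$ with three of its sides. This amounts to attaching a collar to a codimension zero submanifold of $\pd K$. So $K$ is a PL $4$-ball.

On the other hand, $\pd(B\cup P)$ consists of two copies of the exterior of $\kappa$, joined by $T^2\times[0,2]$. The boundary torus of a non-trivial knot exterior is $\pi_1$-injective. So $\pi_1(\pd(B\cup P))$ is an amalgamated product containing $\ZZ^2$.

Triangulate $K$ so that $B,P,Q$ are subcomplexes and some vertex $x$ of $\pd B$ lies outside $P\cup Q$. The faces of $\pd B$ not containing $x$ form a PL $3$-ball $L$, and $x*L$ is a PL $4$-ball with boundary $\pd B$. We may thus retriangulate $B$ as $x*L$, so that $K=x*L\cup P\cup Q$. Put
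\[X=\Delta(\{y,z\})*L\ \cup\ y*P\ \cup\ z*Q.\]
Let $w$ be a monomial in the variables other than $y,z$, and $F$ the set of variables dividing it. For $I_X$, the ideal $\af(w)$ of Subsection \ref{subsec:key} is zero if $F\in L$, is $(z)$ if $F\in P\setminus L$, is $(y)$ if $F\in Q\setminus L$, and is the unit ideal otherwise. Hence $y-z$ is a non-zero divisor on $k[X]$, and $I_X$ maps to $I_K$. So $I_X$ is a polarization of $I_K$.

The link of $y$ in $X$ is $z*L\cup P\cong B\cup P$. It has a boundary, so $X$ is not a sphere. This boundary is the link of $y$ in $\pd X$, and it is not simply connected. By Fact \ref{fact:top}a, $\pd X$ is not a manifold, and so $X$ is not a ball.
\end{proof}

\begin{coro}
For all $d\ge5$ and $N\ge1$, there is a monomial ideal of dimension $d$ whose standard polarization defines a PL ball, while some polarization with $N$ new variables defines neither a PL ball nor a PL sphere.
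\end{coro}

\begin{proof}
Take $d-5$ successive cones over $K$, and $d-6+N$ successive cones over $X$. The latter complex has $B\cup P$ as a link.
\end{proof}

For $N\ge2$ these complexes are balls by Theorem \ref{thm:main}. So non-PL triangulations cannot be avoided in that theorem.

\subsection{The remaining hypotheses}
Let $M$ be a triangulation of the Poincar\'e homology $3$-sphere.

\begin{exam}
The degree complexes of $I_M$ are $M$ and the stars of its non-empty faces. So $I_M$ is degree-stable. Extending it by two variables gives the join of $M$ with an edge. The boundary of this join is the suspension of $M$, which is not a manifold. So two new variables do not suffice in Theorem \ref{thm:class}a in general.
\end{exam}

\begin{exam}
Let $M_0$ be $M$ with an open facet removed. By Zeeman \cite{Ze}, $M_0$ is the fiber of the $5$-twist spun trefoil, and so $M_0\times[0,1]$ embeds in $S^4$. We obtain a PL $4$-sphere $K$ with a subcomplex $Z\cong M_0\times[0,1]$. This is a homology ball which is not simply connected. Let
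\[\jj=I_K+y\,I_Z+(y^2).\]
Its standard polarization defines $y_1*Z\cup y_2*K$. By Lemma \ref{lem:pair}, $\jj$ is CM over every field. It has dimension five and its support is the sphere $K$. But $D(\jj,y)=Z$ is not stable. By Theorem \ref{thm:class}, neither the standard polarization nor any extension of it defines a ball or a sphere. So from dimension five on, the CM property and the support no longer decide the question.
\end{exam}

\begin{exam}
The ideal $(xy,xz,yz)$ defines three points, while its polarization $(x_1y,x_2z,yz)$ defines a path. No iterated cone over three points is a ball. So in Theorem \ref{thm:main} the standard polarization cannot be replaced by an arbitrary one.
\end{exam}

\section{Joining variables}\label{sec:join}

Problem 2 of \cite{FGM} concerns dividing a polarization of an Artin ideal by a regular sequence of variable differences which may mix the classes $A_i$. Its part iii asks when a squarefree ideal so obtained defines a ball. We show that the obvious necessary condition is sufficient for a ball or sphere.

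\begin{prop}\label{pro:con}
Let $X$ be the complex of a polarization of a squarefree ideal $I_K$. If $X$ is constructible, then so is $K$.
\end{prop}

\begin{proof}
Dividing by a regular sequence of linear forms preserves multiplicity and the CM property. So $K$ is pure and has as many facets as $X$. If $X$ is a simplex we are done.

Otherwise $X=X_1\cup X_2$, where $X_1,X_2$ are constructible of full dimension and $X_3=X_1\cap X_2$ is constructible of dimension one less. Let $\jj_i$ be the image of $I_{X_i}$ in $S$, and let $d$ be the dimension of $I_K$. For $i=1,2$ we have $\jj_i\supseteq I_K$. So the variable differences are part of a system of parameters of the CM ring $k[X_i]$, and hence are a regular sequence on it. Thus $\jj_i$ is CM of dimension $d$, and its associated primes are minimal primes of the radical ideal $I_K$. Localizing at these primes shows that $\jj_i$ is radical, say $\jj_i=I_{K_i}$.

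By Proposition \ref{pro:emb} we have $K=K_1\cup K_2$. Counting facets shows that $K_1$ and $K_2$ have no facet in common. So $\jj_3=\jj_1+\jj_2=I_{K_1\cap K_2}$ has dimension $\le d-1$. It follows that the differences are regular on $k[X_3]$ too, and that $\jj_3$ has dimension $d-1$. By induction along the construction of $X$, the complexes $K_1$, $K_2$ and $K_1\cap K_2$ are constructible. Hence so is $K$.
\end{proof}

\begin{coro}
Let $I_K$ be a squarefree ideal obtained from a polarization of an Artin monomial ideal by dividing by a regular sequence of variable differences. Then $K$ is a ball or a sphere iff each codimension one face of $K$ lies on at most two facets.
\end{coro}

\begin{proof}
The complex of the polarization is constructible by \cite[Sec.~4]{FGM}. So $K$ is constructible by Proposition \ref{pro:con}. A constructible complex with the stated property is a ball or a sphere \cite[Thm.~11.4]{Bj}. The converse is clear.
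\end{proof}

\section{Further problems}\label{sec:further}

The balls of \cite{FGM} are constructible. The proofs of Theorems \ref{thm:PL} and \ref{thm:main} do not give this, and it fails for ideals of dimension four because non-constructible $3$-balls exist.

\begin{problem}
Let $\jj$ be a CM monomial ideal of dimension at most three whose support is a ball or a sphere. Does every polarization of $\jj$ define a constructible complex?
\end{problem}

Each new tame complex enlarges the scope of Theorem \ref{thm:PL}a.

\begin{problem}
Which simplicial polytopes have a tame boundary? In particular, do the cyclic polytopes?
\end{problem}

\end{document}
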